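\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[On hyperbolic gluings and their building blocks]{On hyperbolic gluings and their building blocks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

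\begin{abstract}
We give a short proof of the theorem of Bogachev, Guschin and Vesnin that quasi-arithmeticity passes from a hyperbolic gluing to its building blocks, together with the adjoint trace field and the ambient group. The proof covers all three parts of their theorem, in every dimension $n\geqslant 2$, with torsion and cusps allowed.

The geometry is reduced to one step: in each orbit, take a point nearest to the gluing hyperplane. This shows both that the gluing has finite volume and that each block is recovered by adjoining one reflection. We need neither the gluing and density theorems of Gromov and Piatetski-Shapiro nor Mila's theorem on hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

Gluing along totally geodesic hypersurfaces has been a main source of nonarithmetic hyperbolic lattices since the work of Gromov and Piatetski-Shapiro \cite{GPS}. Vinberg \cite{Vin15} adapted the construction to reflection groups. To tell the resulting lattices apart one uses two invariants, the \emph{adjoint trace field} and the \emph{ambient group} \cite{Vin71}, and the notion of \emph{quasi-arithmeticity} \cite{Vin67}.

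Thomson \cite{Tho} showed that the hybrids of \cite{GPS} are not quasi-arithmetic. Emery--Mila \cite{EM} and Mila \cite{Mila-imrn} described the invariants of glued manifolds. Bogachev, Guschin and Vesnin \cite{BGV} then proved a general theorem on gluings of orbifolds, with no arithmetic assumption on the pieces. Our purpose is to simplify its proof.

Let $n\geqslant 2$, and let $r$ be the reflection in a hyperplane $H\subset\HH^n$. Fix lattices $\Gamma_1,\Gamma_2<\Isom(\HH^n)$ containing $r$, and assume the following.
\begin{enumerate}
\item[(H1)] For each $i$, distinct hyperplanes of the orbit $\Gamma_iH$ are disjoint.
\item[(H2)] The reflection $r$ has the same normalizer $\langle r\rangle\times\Gamma_0$ in $\Gamma_1$ and in $\Gamma_2$, where $\Gamma_0$ preserves each side of $H$ and $H/\Gamma_0$ has finite volume.
\end{enumerate}
The hyperplanes in $\Gamma_iH$ are the \emph{walls} of $\Gamma_i$. They cut $\HH^n$ into closed \emph{chambers}. Let $H_1$ and $H_2$ be the closed half-spaces bounded by $H$. Write $D_i$ for the chamber of $\Gamma_i$ with $H\subset D_i\subset H_i$, and $\Delta_i$ for its stabilizer in $\Gamma_i$. The \emph{gluing} of the \emph{building blocks} $\Gamma_1$ and $\Gamma_2$ is the group $\Gamma=\langle\Delta_1,\Delta_2\rangle$.

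\begin{theorem}[{\cite[Theorem 1.1]{BGV}}]\label{th:main}
Assume \textnormal{(H1)} and \textnormal{(H2)}.
\begin{itemize}
\item[\textnormal{(1)}] The gluing $\Gamma$ is a lattice, and $\Gamma=\Delta_1*_{\Gamma_0}\Delta_2$.
\item[\textnormal{(2)}] Suppose that $\Gamma$ is quasi-arithmetic, for instance arithmetic, with adjoint trace field $k$ and ambient group $\G$. Then each $\Gamma_i$ is quasi-arithmetic, with adjoint trace field $k$ and ambient group $\G$.
\item[\textnormal{(3)}] Suppose that $\Gamma$ is not arithmetic and is commensurated by $r$. Then $\Gamma_1$ is commensurable with $\Gamma_2$.
\end{itemize}
\end{theorem}

The proof in \cite{BGV}, the only one of the full statement known to us, has four ingredients besides the general theory of lattices:
\begin{itemize}
\item[(i)] the gluing theorem of \cite[Section 2.10]{GPS};
\item[(ii)] the identity $\Gamma_i=\langle\Delta_i,r\rangle$, obtained in \cite[Lemma 3.1]{BGV} from a semidirect product decomposition of $\Gamma_i$;
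\item[(iii)] the Zariski density of the infinite-covolume groups $\Delta_i$, for which see \cite[1.7.B]{GPS};
\item[(iv)] Mila's theorem that $r\in\G(k)$ \cite[Proposition 3.9]{Mila-thesis}, quoted in \cite{BGV} for manifolds of dimension $n\geqslant3$.
\end{itemize}
The delicate point of (i) is that the glued space is complete when $H/\Gamma_0$ is not compact. Walls may then be asymptotic, and one has to rule out that the translates of $D_1$ and $D_2$ pile up inside $\HH^n$. In \cite{GPS} this is done through the structure of cusps, and the textbook account \cite[Proposition 6.5.11]{Mor} sets the issue aside.

We replace the completeness argument, and also the proof of (ii), by one elementary statement. It makes no distinction between the compact and the cusped case.

\begin{proposition}\label{prop:nearest}
Let $\Lambda<\Isom(\HH^n)$ be a discrete group containing $\Gamma_0$.
\begin{itemize}
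\item[\textnormal{(a)}] Every $\Lambda$-orbit has a point nearest to $H$.
\item[\textnormal{(b)}] If $\Lambda$ contains $\Delta_i$, then every such point lying in $H_i$ belongs to $D_i$.
\end{itemize}
\end{proposition}

Ingredient (iii) is not needed, because we read the trace field directly from the lattices $\Gamma_i$. In place of (iv) we prove the following by looking at the two eigenspaces of $\Ad r$. The argument includes the case $n=2$, and does not require the ambient group to come from a quadratic form.

\begin{proposition}\label{prop:rational}
Let $k$ be a subfield of $\R$. Every $k$-form of the Lie algebra of $\Isom(\HH^n)$ that is preserved by $\Gamma_0$ is preserved by $r$.
\end{proposition}

\begin{remark}
The plan of deducing (2) and (3) from (ii) belongs to \cite{BGV}. In particular, the last step of (3), an application of Margulis's commensurator theorem, is theirs and is unchanged.

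The closest precedent for Proposition~\ref{prop:rational} is the argument of Emery and Mila \cite[Proposition 2.2]{EM}, who compute the centralizer of $\Gamma_0$ in the complex group and apply Galois descent. Taking the Zariski closure of the stabilizer of a subspace goes back at least to \cite[Proposition 15.2.2]{BC}; see also \cite{BBS}. Rational involutions attached to subspaces are studied in \cite{BBKS}, and we claim no novelty for building one from the Killing form.

Proposition~\ref{prop:nearest}(a) is an elementary case of the closedness of finite-volume orbits \cite[Theorem 1.13]{Rag}, and (b) is modelled on the classical reduction to a Dirichlet domain. Discreteness is proved by the ping-pong argument of Klein and Maskit \cite[Chapter VII]{Mas}. Our contribution is to use a nearest point in place of both (i) and (ii), and to remove the other auxiliary results.
\end{remark}

\subsection*{Structure of the paper}
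Section~\ref{sec:prelim} fixes the definitions and states the classical theorems we use. Section~\ref{sec:proofs} proves Propositions~\ref{prop:nearest} and~\ref{prop:rational}, and then Theorem~\ref{th:main}. Section~\ref{sec:open} records a question about part (3).

\section{Preliminaries}\label{sec:prelim}

\subsection{Walls and chambers}
We write $\rho$ for hyperbolic distance. The walls of $\Gamma_i$ are mirrors of reflections in a discrete group, so they form a locally finite family. They are disjoint by (H1). Hence exactly two chambers meet a given wall, one on each side, and both contain it. For $H$ these are $D_i$ and $rD_i$. This has two consequences.
\begin{enumerate}
\item[(W1)] For $\gamma\in\Gamma_i$, the chambers meeting $\gamma H$ are $\gamma D_i$ and $\gamma rD_i$.
\item[(W2)] The stabilizer of $H$ in $\Delta_i$ is $\Gamma_0$.
\end{enumerate}
For (W2), note that the stabilizer of $H$ in $\Gamma_i$ is $\langle r\rangle\times\Gamma_0$ by (H2), and that such an element preserves $D_i$ exactly when it preserves the sides of $H$.

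\subsection{Lattices, adjoint trace fields and ambient groups}
Let $\g$ be the real Lie algebra of $G=\Isom(\HH^n)$. The adjoint representation identifies $G$ with $\mathrm{Aut}(\g)$. For a subfield $k\subset\R$, a \emph{$k$-form} $\g_k$ of $\g$ is the $k$-span of a basis whose structure constants lie in $k$. It defines a $k$-group $\G=\mathbf{Aut}(\g_k)$. We have $\G(\R)=G$, and $\G(k)$ is the stabilizer of $\g_k$ in $G$.

The \emph{adjoint trace field} of a lattice $\Lambda<G$ is $k_\Lambda=\Q(\tr\Ad\lambda\mid\lambda\in\Lambda)$. By Vinberg's theorem \cite{Vin71}, the lattice $\Lambda$ preserves a $k_\Lambda$-form of $\g$, and the corresponding group is unique up to $k_\Lambda$-isomorphism. This is the \emph{ambient group} of $\Lambda$. Conventions differ on which of its components to keep. That will not matter, since we show that $\Gamma$, $\Gamma_1$ and $\Gamma_2$ preserve one and the same form.

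The group $\G$ is \emph{admissible} if $k$ is a totally real number field and $\G^\sigma(\R)$ is compact for every non-identity embedding $\sigma\colon k\to\R$. A lattice is \emph{quasi-arithmetic} if it lies in $\G(k)$ for an admissible $\G$. Arithmetic lattices are quasi-arithmetic, except for a family in dimension $3$ whose members have no non-elementary Fuchsian subgroups; see \cite{BBKS} and \cite[Sections 9.5 and 10.2]{MR}. A gluing contains $\Gamma_0$, so it is never such an exception.

The next fact is standard (compare \cite[Lemma 2.6]{PR}). We include its proof.

\begin{lemma}\label{lem:field}
If $\G$ is admissible over $k$ and $\Lambda<\G(k)$ is a lattice, then $k_\Lambda=k$. Hence $\G$ is the ambient group of $\Lambda$.
\end{lemma}

\begin{proof}
Clearly $k_\Lambda\subset k$. If the inclusion is strict, some non-identity embedding $\sigma\colon k\to\R$ fixes $k_\Lambda$ pointwise. The numbers $\tr\Ad\lambda=\sigma(\tr\Ad\lambda)$, for $\lambda\in\Lambda$, are then traces of elements of the compact group $\G^\sigma(\R)$, so they are bounded. But $\Lambda$ contains a loxodromic element $\lambda$. Since $\Ad\lambda$ has an eigenvalue of modulus greater than $1$, the traces of its powers are unbounded.
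\end{proof}

We use two further classical results, both of which also enter \cite{BGV}.

\begin{theorem}[Borel \cite{Bor}]\label{th:Borel}
Let $L<\mathrm{GL}_N(\R)$ be a connected semisimple Lie group without compact factors. The Zariski closure of any lattice in $L$ contains $L$.
\end{theorem}

\begin{theorem}[Margulis {\cite[Chapter IX]{Mar}}]\label{th:Margulis}
A nonarithmetic lattice $\Lambda<G$ has finite index in its commensurator $\Comm(\Lambda)$ in $G$. In particular, $\Comm(\Lambda)$ is discrete.
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:nearest}}
(a). Fix $y\in\HH^n$. Put $R=\rho(y,H)$, and let $m$ be the order of the stabilizer of $y$ in $\Lambda$. Choose $0<\varepsilon<1$ so that the $\varepsilon$-balls about distinct points of $\Lambda y$ are disjoint. The $(R+1)$-neighbourhood $T$ of $H$ satisfies
$$
\vol(T/\Gamma_0)=\vol(H/\Gamma_0)\int_{-R-1}^{R+1}\cosh^{n-1}t\,dt<\infty .
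$$
Each $\Gamma_0$-orbit in $\Lambda y$ at distance at most $R$ from $H$ contributes to $T/\Gamma_0$ the quotient of an $\varepsilon$-ball by a group of order at most $m$. These contributions are disjoint, so there are only finitely many such orbits. The distance to $H$ is constant on each of them, and therefore attains a minimum on $\Lambda y$.

\medskip
(b). Let $x\in H_i\setminus D_i$. The perpendicular from $H$ to $x$ starts by entering the interior of $D_i$, so it leaves $D_i$ through a wall $\gamma H$ that is strictly nearer to $x$ than $H$ is. By (W1), one of $\gamma$ and $\gamma r$ lies in $\Delta_i$; call it $\delta$. Then
$$
\rho(\delta^{-1}x,H)=\rho(x,\gamma H)<\rho(x,H),
$$
so $x$ is not a nearest point of its $\Lambda$-orbit. \qed

\subsection{Proof of Proposition~\ref{prop:rational}}
Suppose that $\Gamma_0$ preserves $\g_k$, and put $\G=\mathbf{Aut}(\g_k)$. Let $\h\subset\g$ be the fixed space of $\Ad r$. It is the Lie algebra of the centralizer $\langle r\rangle\times\Isom(H)$ of $r$.

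The Zariski closure of $\Gamma_0$ in $\G$ centralizes $r$, so its real Lie algebra is contained in $\h$. In fact it equals $\h$. For $n\geqslant3$ this is Theorem~\ref{th:Borel} with $L=\Isom(H)^\circ$, and for $n=2$ it holds because $\Gamma_0$ is infinite and $\dim\h=1$. The closure of a set of $k$-points is defined over $k$, so $\h$ has a basis in $\g_k$.

The Killing form takes values in $k$ on $\g_k$, so $\h^\perp$ also has a basis in $\g_k$. The involution $\Ad r$ preserves this nondegenerate form. Hence $\g=\h\oplus\h^\perp$, with $\Ad r$ acting as $1$ on $\h$ and as $-1$ on $\h^\perp$. Thus $r$ preserves $\g_k$. \qed

\subsection{Proof of Theorem~\ref{th:main}}
(1). Choose $p\in H$ and an open ball $B$ about $p$ that meets no wall of $\Gamma_1$ or $\Gamma_2$ other than $H$. Let $\{i,j\}=\{1,2\}$ and $\delta\in\Delta_i\setminus\Gamma_0$. By (W2), the wall $\delta H$ lies in $D_i\setminus H$. So the connected set $H_j\cup B$ misses $\delta H$. It contains $p\in D_i\subset\delta H_i$, and therefore misses $\delta H_j$. In other words,
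\begin{equation}\label{eq:pingpong}
\delta H_j\subset H_i\setminus B .
\end{equation}
Every element of $\Delta_1*_{\Gamma_0}\Delta_2$ outside $\Gamma_0$ is a nonempty product of elements taken alternately from $\Delta_1\setminus\Gamma_0$ and $\Delta_2\setminus\Gamma_0$. Since $p\in H_1\cap H_2$, repeated use of \eqref{eq:pingpong} shows that such a product moves $p$ out of $B$. It follows that $\Gamma=\Delta_1*_{\Gamma_0}\Delta_2$. It also follows that $\Gamma$ is discrete, because it meets the neighbourhood $\{g\in G\mid gp\in B\}$ of the identity only in elements of the discrete group $\Gamma_0$.

By Proposition~\ref{prop:nearest} with $\Lambda=\Gamma$, every $\Gamma$-orbit meets $D_1\cup D_2$. Moreover, the interior of $D_i$ modulo $\Delta_i$ embeds in $\HH^n/\Gamma_i$, since $\Gamma_i$ permutes its chambers. Hence
$$
\vol(\HH^n/\Gamma)\leqslant\sum_{i=1}^2\vol(D_i/\Delta_i)\leqslant\sum_{i=1}^2\vol(\HH^n/\Gamma_i)<\infty .
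$$

\medskip
Before turning to (2) and (3), we apply the same proposition to $\Lambda=\langle\Delta_i,r\rangle<\Gamma_i$. Take $\gamma\in\Gamma_i$ and an interior point $y$ of $D_i$. Choose $\lambda\in\Lambda$ with $\lambda\gamma y$ nearest to $H$. Replacing $\lambda$ by $r\lambda$ if necessary, we have $\lambda\gamma y\in H_i$, and so $\lambda\gamma y\in D_i$. This point is interior to the chamber $\lambda\gamma D_i$, which forces $\lambda\gamma\in\Delta_i$. Thus $\gamma\in\Lambda$, and we conclude that
\begin{equation}\label{eq:gen}
\Gamma_i=\langle\Delta_i,r\rangle<\langle\Gamma,r\rangle,\qquad i=1,2.
\end{equation}

\medskip
(2). Let $\Gamma<\G(k)$ with $\G$ admissible. Since $\Gamma_0<\Gamma$, Proposition~\ref{prop:rational} gives $r\in\G(k)$. By \eqref{eq:gen}, both $\Gamma_i$ lie in $\G(k)$, so they are quasi-arithmetic. By Lemma~\ref{lem:field}, the lattices $\Gamma$, $\Gamma_1$ and $\Gamma_2$ all have adjoint trace field $k$ and ambient group $\G$.

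\medskip
(3). By \eqref{eq:gen}, both $\Gamma_i$ lie in $\Comm(\Gamma)$, which is discrete by Theorem~\ref{th:Margulis}. A lattice has finite index in every discrete group containing it. Hence $\Gamma_1$ and $\Gamma_2$ are commensurable. \qed

\begin{remark}
Proposition~\ref{prop:rational} and \eqref{eq:gen} do not involve admissibility. They show, for every gluing and every field $k\subset\R$, that a $k$-form of $\g$ is preserved by $\Gamma$ if and only if it is preserved by both $\Gamma_1$ and $\Gamma_2$. For manifolds, closely related statements are proved in \cite{Mila-imrn}.
\end{remark}

\section{Open problems}\label{sec:open}

The deepest result used above is Theorem~\ref{th:Margulis}, and it enters only in part (3). That part is itself an arithmeticity criterion: if $r$ commensurates $\Gamma$ and the blocks are incommensurable, then $\Gamma$ is arithmetic. Examples of this situation are given in \cite[Theorem 1.3]{BGV}. We do not know how to avoid Margulis's theorem here.

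\begin{question}
Can Theorem~\ref{th:main}\textnormal{(3)} be proved without superrigidity, at least for $n=2$?
\end{question}

\end{document}
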